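\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Tangentially degenerate orbits of $s$-representations]
{A short proof of the classification of tangentially degenerate
orbits of $s$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we give a short proof of a theorem of Ikawa, Sakai and Tasaki.
Up to homothety, the orbits of an irreducible $s$-representation of rank at
least $2$ with degenerate Gauss mapping are those of the long roots and of
the short roots in type $G_2$, and the kernel of the differential of the Gauss
mapping is the corresponding root space.
The proof treats all symmetric pairs at once and does not use their
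classification.
\end{abstract}

\maketitle

\section{Introduction}

Tangentially degenerate submanifolds of a sphere are those whose Gauss mapping
has rank less than their dimension.
Compact examples are strongly restricted.
By a theorem of Ferus \cite{Ferus}, the rank is either zero or at least a
certain number determined by the dimension.
Ishikawa, Kimura and Miyaoka \cite{IKM} found examples attaining this bound
among homogeneous isoparametric hypersurfaces and their focal submanifolds,
which are orbits of $s$-representations of rank $2$.
Ikawa, Sakai and Tasaki \cite{IST} then determined the tangentially degenerate
orbits in arbitrary rank, and so obtained many more such examples.

The proof in \cite{IST} reduces the problem to finding the subspaces of
certain sums of root spaces which are invariant under the isotropy algebra.
Most of the work lies in excluding the short roots and in finding the exact
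kernel in type $BC$.
This is done through the classification of symmetric pairs.
There are separate arguments for compact Lie groups, Hermitian pairs,
normal real forms, real and quaternionic Grassmannians, and three exceptional
quaternionic symmetric spaces.
They use the Hopf fibration, matrix models, a Cayley transform and
computations with the roots of $E_6$, $E_7$ and $E_8$.
The theorem also appears in the later article \cite{IST2}.
We have not been able to consult the proof given there, so our comparisons
refer to \cite{IST}.

We shall replace all these arguments by a single one.
The normal vectors of an orbit at a point $x$ satisfy $[x,\xi]=0$.
Differentiating this equation shows that the kernel of the differential of the
Gauss mapping consists of the tangent vectors which commute with the normal
space (Lemma~\ref{lem:kernel}).
This condition can be tested on one root vector at a time, and the Jacobi
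identity shows that the outcome depends only on the root
(Lemma~\ref{lem:bracket}).
Degeneracy, non-degeneracy and the exact kernel are thus obtained together.
Apart from basic facts on restricted root decompositions and root systems,
which we state where they are needed, the proof is self-contained.

\section{Gauss mappings of submanifolds in the sphere}

Let $M$ be an $l$-dimensional submanifold of a hypersphere centered at the
origin of a Euclidean space $V$.
Its Gauss mapping is
$$
\gamma : M \longrightarrow G_{l+1}(V), \qquad
\gamma(x) = \mathbf R x \oplus T_xM,
$$
and $M$ is {\it tangentially degenerate} if $\ker(d\gamma)_x \ne \{0\}$ for
every $x \in M$.

The normal space of $M$ in the hypersphere is $N_x = \gamma(x)^\perp$,
so we may identify $\gamma$ with the mapping $x \mapsto N_x$.
Let $x(t)$ be a curve in $M$ with $x(0)=x$ and $x'(0)=X$.
By the usual description of the tangent space of a Grassmannian,
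$d\gamma(X) \in \mathrm{Hom}(N_x, V/N_x)$ is given by
\begin{equation} \label{eq:dgamma}
d\gamma(X)\,\xi = \xi'(0) \bmod N_x ,
\end{equation}
where $\xi(t) \in N_{x(t)}$ is any smooth extension of $\xi \in N_x$.

\section{Root spaces and orbits of $s$-representations}

Let $(G,K)$ be a compact symmetric pair with $G$ connected, let $\theta$ be
its involution, and let $\mathfrak g = \mathfrak k + \mathfrak m$ be the
canonical decomposition.
We fix an inner product on $\mathfrak g$ invariant under $\theta$ and
$\mathrm{Ad}(G)$.
The $s$-representation of the pair is the adjoint action of $K$ on
$\mathfrak m$.
The facts recalled below can be found in \cite[Ch.~V--VII]{Helgason}.

In order to work with real root vectors we pass to the noncompact dual.
That is, {\it from now on the sign of the bracket on
$\mathfrak m \times \mathfrak m$ is reversed}.
The inner product, $\theta$ and the action of $K$ are kept, so the orbits do
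not change.
Now $\mathrm{ad}(X)$ is skew-symmetric for $X \in \mathfrak k$ and symmetric
for $X \in \mathfrak m$, that is,
\begin{equation} \label{eq:adjoint}
\langle [X,Y], Z \rangle = -\langle Y, [\theta X, Z] \rangle
\qquad (X,Y,Z \in \mathfrak g).
\end{equation}
Let $\mathfrak a$ be a maximal abelian subspace of $\mathfrak m$.
It meets every orbit.
For $\lambda \in \mathfrak a$ put
$$
\mathfrak g_\lambda = \{ E \in \mathfrak g \mid
[A,E] = \langle \lambda, A \rangle E \ (A \in \mathfrak a) \},
\qquad
\mathfrak m_\lambda = \{ E - \theta E \mid E \in \mathfrak g_\lambda \},
$$
and let
$R = \{\lambda \in \mathfrak a - \{0\} \mid \mathfrak g_\lambda \ne \{0\}\}$.
Duality only changes the sign of $\mathrm{ad}(A)^2$, so $R$ and
$\mathfrak m_\lambda$ are the restricted root system and root spaces of the
compact pair.
The algebra $\mathfrak g$ is the orthogonal sum of the $\mathfrak g_\lambda$,
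and
$$
[\mathfrak g_\lambda, \mathfrak g_\mu] \subset \mathfrak g_{\lambda+\mu},
\qquad \theta \mathfrak g_\lambda = \mathfrak g_{-\lambda},
\qquad \mathfrak g_0 \cap \mathfrak m = \mathfrak a .
$$
Accordingly $\mathfrak m$ is the orthogonal sum of $\mathfrak a$ and the
spaces $\mathfrak m_\lambda = \mathfrak m_{-\lambda}$, one for each pair
$\pm\lambda \in R$.

The first lemma is a standard consequence of $\mathfrak{sl}_2$-theory,
applied to the subalgebra generated by $E$ and $\theta E$
(see \cite[Proposition~6.52]{Knapp}).
Compare also the equality
$[\mathfrak g_\mu, \mathfrak g_\nu] = \mathfrak g_{\mu+\nu}$ of
Kraljevi\'c \cite{Kraljevic}.
We need the statement for a single vector $E$, and we prove it directly.

\begin{lem} \label{lem:bracket}
Let $\mu \in R$ and $0 \ne E \in \mathfrak g_\mu$.
If $\nu \in \mathfrak a$ is orthogonal to $\mu$, then
$[E, \mathfrak g_\nu] = \mathfrak g_{\mu+\nu}$.
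\end{lem}

\begin{proof}
The vector $[\theta E, E]$ lies in
$\mathfrak g_0 \cap \mathfrak m = \mathfrak a$.
By (\ref{eq:adjoint}), its inner product with $A \in \mathfrak a$ is
$\langle E, [A,E] \rangle = \|E\|^2 \langle \mu, A \rangle$.
Hence $[\theta E, E] = \|E\|^2 \mu$.

Let $Y \in \mathfrak g_{\mu+\nu}$ be orthogonal to $[E, \mathfrak g_\nu]$.
By (\ref{eq:adjoint}), the vector $[\theta E, Y] \in \mathfrak g_\nu$ is
orthogonal to $\mathfrak g_\nu$, so it vanishes.
The Jacobi identity now gives
$$
\|E\|^2 \|\mu\|^2 \|Y\|^2
= \langle [[\theta E, E], Y], Y \rangle
= \langle [\theta E, [E, Y]], Y \rangle
= -\|[E,Y]\|^2 .
$$
Therefore $Y=0$.
\end{proof}

Next we consider the orbit $M = \mathrm{Ad}(K)H$ of a non-zero vector
$H \in \mathfrak a$, as a submanifold of the hypersphere of radius $\|H\|$.
At $x \in M$ we have $T_xM = [x, \mathfrak k]$.
Since $\mathrm{ad}(x)$ is symmetric and
$[x, \mathfrak m] \subset \mathfrak k$, we get the well-known formula
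\begin{equation} \label{eq:normal}
N_x = \{ \xi \in \mathfrak m \mid [x, \xi] = 0,\ \langle x, \xi \rangle = 0 \}.
\end{equation}
At $x=H$ this yields
\begin{equation} \label{eq:spaces}
N_H = \mathfrak a \cap H^\perp
+ \sum_{\nu \in R,\ \langle \nu, H \rangle = 0} \mathfrak m_\nu,
\qquad
T_HM = \sum_{\mu \in R,\ \langle \mu, H \rangle > 0} \mathfrak m_\mu .
\end{equation}

\begin{lem} \label{lem:kernel}
$\ker(d\gamma)_H = \{ X \in T_HM \mid [X, N_H] = \{0\} \}$.
\end{lem}

\begin{proof}
For $X \in T_HM$ and $\xi \in N_H$, take $x(t)$ and $\xi(t)$ as in
(\ref{eq:dgamma}).
Differentiating $[x(t), \xi(t)] = 0$ and $\langle x(t), \xi(t) \rangle = 0$,
we obtain
$$
[H, \xi'(0)] = -[X, \xi], \qquad
\langle H, \xi'(0) \rangle = -\langle X, \xi \rangle = 0 .
$$
By (\ref{eq:normal}), $\xi'(0)$ lies in $N_H$ if and only if $[X,\xi]=0$.
The lemma follows from (\ref{eq:dgamma}).
\end{proof}

\section{Tangential degeneracy of orbits of $s$-representations}

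In this section $K$ acts irreducibly on $\mathfrak m$ and
$\dim \mathfrak a \ge 2$, as in \cite{IST}.
Then $R$ is an irreducible root system in $\mathfrak a$, possibly non-reduced.
A root is {\it long} if it has maximal length in $R$, and {\it short}
otherwise.
In particular, every root is long when there is only one length.
Our goal is the following theorem.

\begin{thm}[{\cite[Theorem~4.1]{IST}}] \label{thm:main}
A non-zero orbit of the $s$-representation of $(G,K)$ is tangentially
degenerate exactly when it contains a positive multiple of a root $\lambda$
which is either long, or short with $R$ of type $G_2$.
For such a root, the Gauss mapping of $\mathrm{Ad}(K)\lambda$ satisfies
$\ker(d\gamma)_\lambda = \mathfrak m_\lambda$.
\end{thm}

We first compute the kernel for an arbitrary orbit.
The answer involves the following condition on a root $\mu$, which is a form
of condition (b) in \cite[Proposition~4.3]{IST}:
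\begin{equation} \label{eq:star}
\mu + \nu \notin R \quad
\text{for every non-zero $\nu \in \mathfrak a$ orthogonal to $\mu$.}
\tag{$*$}
\end{equation}

\begin{pro} \label{pro:kernel}
For $0 \ne H \in \mathfrak a$, the space $\ker(d\gamma)_H$ is the sum of the
$\mathfrak m_\mu$ over all roots $\mu$ which are positive multiples of $H$ and
satisfy \eqref{eq:star}.
\end{pro}

\begin{proof}
Let $\mathfrak c$ be the centralizer of $N_H$ in $\mathfrak g$.
It is invariant under $\theta$ and $\mathrm{ad}(H)$, because
$\theta N_H = N_H$ and $[H, N_H] = \{0\}$.
It also commutes with $\mathfrak a \cap H^\perp \subset N_H$.
Hence $\mathfrak c$ is invariant under $\mathrm{ad}(\mathfrak a)$, and so it
contains the $\mathfrak g_\mu$-components of each of its elements.
By (\ref{eq:spaces}), any tangent vector at $H$ can be written as
$$
X = \sum_{\langle \mu, H \rangle > 0} (E_\mu - \theta E_\mu)
\qquad (E_\mu \in \mathfrak g_\mu).
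$$
Lemma~\ref{lem:kernel} therefore shows that $X \in \ker(d\gamma)_H$ if and
only if every $E_\mu$ lies in $\mathfrak c$.

It remains to decide when a non-zero $E \in \mathfrak g_\mu$, with
$\langle \mu, H \rangle > 0$, lies in $\mathfrak c$.
It commutes with $\mathfrak a \cap H^\perp$ if and only if $\mu$ is a multiple
of $H$.
Assume that this is so.
For $\nu \ne 0$ and $Z \in \mathfrak g_\nu$, the two terms of
$[E, Z - \theta Z] = [E,Z] - [E,\theta Z]$ lie in the orthogonal spaces
$\mathfrak g_{\mu+\nu}$ and $\mathfrak g_{\mu-\nu}$.
Thus, by (\ref{eq:spaces}), $E \in \mathfrak c$ if and only if
$[E, \mathfrak g_\nu] = \{0\}$ for all non-zero $\nu \perp \mu$.
By Lemma~\ref{lem:bracket}, this is the condition \eqref{eq:star}.
\end{proof}

What is left concerns only the root system.
For $\alpha, \beta \in R$ we denote the Cartan integer by
$n(\beta, \alpha) = 2 \langle \beta, \alpha \rangle / \|\alpha\|^2$.
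We use the following standard facts about an irreducible root system
\cite[Ch.~VI, \S\S1, 4]{Bourbaki}.
\begin{enumerate}
\item A root parallel to $\alpha$ and longer than $\alpha$ equals
$\pm 2\alpha$.
\item The Weyl group acts irreducibly on $\mathfrak a$.
Hence the long roots span $\mathfrak a$.
\item If $\alpha$ and $\beta$ are not parallel, then
$n(\beta,\alpha)\,n(\alpha,\beta) \in \{0,1,2,3\}$.
The value $3$ occurs only in type $G_2$, and the value $2$ does not occur in
type $G_2$.
\end{enumerate}
The next lemma corresponds to \cite[Lemma~4.4 and Proposition~4.6]{IST},
where the short roots are examined type by type.

\begin{lem} \label{lem:roots}
A root $\mu$ satisfies \eqref{eq:star} if and only if $\mu$ is long or $R$ is
of type $G_2$.
\end{lem}

\begin{proof}
The condition \eqref{eq:star} fails precisely when $n(\beta,\mu) = 2$ for some
root $\beta$ not parallel to $\mu$.
By (3), such a root has $n(\mu,\beta)=1$, so it is longer than $\mu$, and it
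cannot exist in type $G_2$.
This proves the ``if'' part.

Now let $\mu$ be short and $R$ not of type $G_2$.
Since $R$ is irreducible of rank at least $2$, there are roots neither
parallel nor orthogonal to $\mu$.
Let $\beta$ be a longest one, with $\langle \beta, \mu \rangle > 0$.
By (3), $n(\beta,\mu)$ is $1$ or $2$.
Suppose that it is $1$.
Then $\|\beta\|^2 = \|\mu\|^2 / n(\mu,\beta) \le \|\mu\|^2$, so every long
root is parallel or orthogonal to $\mu$.
Moreover $2\mu \notin R$, since $n(\beta, 2\mu)$ would be $1/2$.
By (1), all long roots are then orthogonal to $\mu$, contrary to (2).
Hence $n(\beta,\mu) = 2$, and \eqref{eq:star} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every non-zero orbit is $\mathrm{Ad}(K)H$ for some $0 \ne H \in \mathfrak a$.
Its Gauss mapping is $K$-equivariant and so has constant rank.
By Proposition~\ref{pro:kernel} and Lemma~\ref{lem:roots}, the orbit is
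tangentially degenerate if and only if $H$ is a positive multiple of a long
root, or of any root in type $G_2$.
A ray from the origin contains at most one such root $\lambda$, because long
roots have equal length and $G_2$ is reduced.
Therefore Proposition~\ref{pro:kernel} gives
$\ker(d\gamma)_\lambda = \mathfrak m_\lambda$.
\end{proof}

\begin{rem}
In type $BC_p$ $(p \ge 2)$, in the notation of \cite{Bourbaki}, the orbits
through $e_1$ and $2e_1$ are homothetic.
The space $\mathfrak m_{e_1}$ does not contribute to their kernel, since
$e_1 + e_2$ is a root.
For the same reason the orbit through $e_1$ is not tangentially degenerate in
types $B_p$ and $F_4$.
Thus the two problems which \cite{IST} settles case by case are instances of
one statement.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Bourbaki}
N.~Bourbaki,
{\it Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6},
Hermann, Paris, 1968.

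\bibitem{Ferus}
D.~Ferus,
{\it Totally geodesic foliations},
Math. Ann. {\bf 188} (1970), 313--316.

\bibitem{Helgason}
S.~Helgason,
{\it Differential geometry, Lie groups, and symmetric spaces},
Academic Press, New York, 1978.

\bibitem{IST}
O.~Ikawa, T.~Sakai and H.~Tasaki,
{\it Orbits of $s$-representations with degenerate Gauss mappings},
arXiv:0803.2391 (2008).

\bibitem{IST2}
O.~Ikawa, T.~Sakai and H.~Tasaki,
{\it Lie-algebraic characterization of tangentially degenerate orbits of
$s$-representations},
Differential Geom. Appl. {\bf 28} (2010), 510--517.

\bibitem{IKM}
G.~Ishikawa, M.~Kimura and R.~Miyaoka,
{\it Submanifolds with degenerate Gauss mappings in spheres},
Adv. Stud. Pure Math. {\bf 37} (2002), 115--149.

\bibitem{Knapp}
A.~W.~Knapp,
{\it Lie groups beyond an introduction}, 2nd ed.,
Progr. Math. {\bf 140}, Birkh\"auser, Boston, 2002.

\bibitem{Kraljevic}
H.~Kraljevi\'c,
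{\it A note on the root subspaces of real semisimple Lie algebras},
Glas. Mat. Ser. III {\bf 39} (2004), 63--65.

\end{thebibliography}

\end{document}
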